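\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{Random subcube intersection graphs:\\ a limit law for cliques of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limiting distribution of the time at which an $s$-clique appears in a random subcube intersection graph on $Q_d$. One formula covers both the binomial and the uniform model, and it holds for all $s\ge2$ simultaneously if and only if the mean codimension of the subcubes is much larger than $\sqrt d$. This sharpens the clique thresholds of Falgas-Ravry and Markstr\"om, and disproves their conjecture on the clique number near the covering threshold. We also determine the clique number asymptotically whenever the codimension tends to infinity, however slowly.
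\end{abstract}

\section{Introduction}
In this paper we study the clique number of \emph{random subcube intersection graphs}. In these graphs, introduced by Falgas-Ravry and Markstr\"om~\cite{FM}, every vertex receives a random subcube of $Q_d=\{0,1\}^d$, and two vertices are adjacent when their subcubes meet. Pairwise intersecting subcubes always share a point, so the clique number is the largest number of subcubes through a single point.

This quantity has two natural readings. In the social choice setting of~\cite{JM}, a subcube is the set of platforms acceptable to a citizen, and the clique number is the support of the most popular platform. In random satisfiability, a subcube of codimension $K$ is the set of assignments violating a clause of width $K$. The clique number is then the largest number of clauses that one assignment can violate, which is the random MIN-SAT problem.

\subsection{The models}
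\begin{definition}[The two models]
Let $f(1),f(2),\dots$ be independent random subcubes of $Q_d$. The \emph{support} $T_v\subseteq[d]$ is the set of coordinates fixed by $f(v)$, and these coordinates take independent uniform values. In the \emph{uniform model}, $T_v$ is a uniformly random set of size $K=d-k$. In the \emph{binomial model}, it contains each coordinate independently with probability $1-p$, and we put $K=(1-p)d$.
\end{definition}
The parameters may depend on $d$, and we assume $K>0$. Let $\omega_n$ be the clique number of the intersection graph of $f(1),\dots,f(n)$, and let $N_s=\min\{n:\omega_n\ge s\}$ be the hitting time for $s$-cliques.

\begin{definition}[The function $\Lambda$]
Let $\pi$ be the probability that $f(1)$ contains a given point, so that $\pi=2^{-K}$ in the uniform model and $\pi=(\frac{1+p}2)^d$ in the binomial model. Let $q_s$ be the probability that $s$ given vertices form a clique. Set
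\[\theta_s=\frac{q_s}{2^d\pi^s},\qquad \Lambda(n,s)=\theta_s\,2^d\,\PP\big(\Bin(n,\pi)\ge s\big).\]
\end{definition}
Thus $\Lambda$ is the expected number of points covered at least $s$ times, corrected by a factor $\theta_s$ because such points come in clumps. This factor is explicit; see~\eqref{eq:theta}.

\subsection{Previous work on cliques and covering}
The closest work is~\cite{FM}, where $p$ and $k/d$ are fixed in $(0,1)$. For the binomial model, Theorem~1 there locates $N_s$ within a factor $s\,d^{o(1)}$ when $s\ll d/\log d$. Theorem~5 locates it within a factor $d^{o(1)}$ when $s\gg d/\log d$, and asymptotically when $s\gg d$. For the uniform model, Theorems~11 and~14 give $N_s$ within a factor $e^{o(d)}$ for fixed $s$, and asymptotically for $s\gg d$. The range in between is left open, with the conjecture that $\omega_n=d^{\gamma+o(1)}$ when $n\pi=d^{\gamma+o(1)}$ and $0<\gamma\le1$.

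Covering is much better understood. For growing $K$, Frieze and Wormald~\cite{FW} found the satisfiability threshold, and Coja-Oghlan and Frieze~\cite{COF} found the limiting probability; see also~\cite{FLM,LZ}. For fixed $K$, Carenini~\cite{Car} recently proved that the threshold exists. Optimisation versions have been studied for fixed $K$: see~\cite{ANP} for MAX-SAT, and~\cite{Sen,JMSS} for spin glass formulae as $n/d\to\infty$. We know of no improvement on the clique results of~\cite{FM}.

\subsection{Results of this paper}
Our main result (Theorem~\ref{thm:law} and Corollary~\ref{cor:iff}) is that in both models
\[\PP(\omega_n<s)=e^{-\Lambda(n,s)}+o(1)\qquad\text{uniformly in $n\ge1$ and $s\ge2$,}\]
if and only if $K/\sqrt d\to\infty$. This includes all the parameters in the four theorems just quoted. It follows that the conjecture above is false for every $\gamma\in(0,1)$. Our second result (Theorem~\ref{thm:all}) gives the asymptotic value of $\omega_n$ assuming only that $K\to\infty$, a hypothesis which cannot be dropped (Proposition~\ref{prop:bounded}).

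The main new tool is Lemma~\ref{lem:key}, which controls overlapping cliques. The corresponding step in~\cite{FM} is a calculation that needs independent coordinates, and so is unavailable in the uniform model. We use entropy and real-rootedness instead, and treat the two models together.

Section~\ref{sec:law} contains the limit law and Section~\ref{sec:all} treats slowly growing $K$. Section~\ref{sec:end} discusses bounded $K$ and some open problems.

\subsection{A note on notation and standard tools}
Limits are taken as $d\to\infty$, and whp means with probability tending to $1$. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $\beta=K/d$ and $\zeta=1-\beta/2$, and note that $\pi\le e^{-K/2}$. We use three standard results.

\smallskip\noindent\textbf{Poisson approximation}~\cite{AGG}. Let $X=\sum_A\chi_A$ be a sum of indicators indexed by sets, where $\chi_A$ is independent of $(\chi_B)_{B\cap A=\emptyset}$. Then
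\begin{equation}\label{eq:agg}
|\PP(X=0)-e^{-\E X}|\le\sum_{A\cap B\ne\emptyset}\E\chi_A\,\E\chi_B+\sum_{A\cap B\neq\emptyset,\ A\ne B}\E\chi_A\chi_B.
\end{equation}

\noindent\textbf{Talagrand's inequality}~\cite[Section 7.7]{AS}. Changing one subcube changes $\omega_n$ by at most $1$, and the event $\omega_n\ge b$ is certified by $b$ subcubes. Hence, for $b,u>0$,
\begin{equation}\label{eq:tal}
\PP(\omega_n\le b-u\sqrt b)\,\PP(\omega_n\ge b)\le e^{-u^2/4}.
\end{equation}

\noindent\textbf{Schur--Szeg\H o composition}~\cite{Sz}. Call a non-negative sequence $(a_i)_{i=0}^d$ \emph{real-rooted} if $\sum_i\binom dia_iw^i$ has only real zeros. A termwise product of real-rooted sequences is real-rooted or identically zero.

\section{The limit law}\label{sec:law}
\subsection{Summary}
All results in this section apply to both models.

\begin{theorem}\label{thm:law}
Suppose $K\gg\log^2d$, and let $s=s(d)\ge2$ be integers with $sK^2/d\gg\log s$. Then
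\[\sup_n\big|\PP(\omega_n<s)-e^{-\Lambda(n,s)}\big|\to0,\]
and $\Lambda(N_s,s)$ converges in distribution to an exponential variable of mean $1$.
\end{theorem}

\begin{corollary}\label{cor:iff}
We have $\sup_{n\ge1,\,s\ge2}|\PP(\omega_n<s)-e^{-\Lambda(n,s)}|\to0$ if and only if $K\gg\sqrt d$.
\end{corollary}

\begin{corollary}\label{cor:explicit}
Let $p\in(0,1)$ be fixed, or let $k=\lfloor\alpha d\rfloor$ with $\alpha\in(0,1)$ fixed.
\begin{enumerate}
\item[(i)] If $2\le s\ll d/\log d$, then $q_sN_s^s/s!$ converges in distribution to an exponential variable of mean $1$.
\item[(ii)] Suppose $\lambda=n\pi\ge e^{-o(d)}$. Then whp
\[\omega_n=\begin{cases}(1+o(1))\,\dfrac{d\log2}{\log(d/\lambda)}&\text{if }\lambda\ll d,\\[2mm]
(\xi+o(1))\,d&\text{if }\lambda/d\to b\in(0,\infty),\\[1mm]
\lambda+(1+o(1))\sqrt{2\lambda d\log2}&\text{if }\lambda\gg d,\end{cases}\]
where $\xi>b$ solves $\xi\log(\xi/b)-\xi+b=\log2$.
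\end{enumerate}
\end{corollary}

\begin{remark}
If $n\pi=d^{\gamma+o(1)}$ with $\gamma<1$ fixed, then whp
\[\omega_n=(1+o(1))\frac{d\log2}{(1-\gamma)\log d}.\]
So the conjecture following Corollary~15 of~\cite{FM} holds only for $\gamma=1$. The third item of Corollary~6 there, on the binomial model, needs the same correction. The values in (ii) are those of the maximum load when $\lambda2^d$ balls are thrown into $2^d$ bins~\cite{RS}.
\end{remark}

To prove Theorem~\ref{thm:law} we count cliques when $s\le d/(C_0\log d)$, and points of $Q_d$ otherwise. Here $C_0$ is a sufficiently large absolute constant.

\subsection{The first moment}
For a set $J$ of vertices, let
\[T_J=\bigcup_{v\in J}T_v,\qquad D_J=d-|T_J|,\qquad W_J=2^{|T_J|-\sum_{v\in J}|T_v|}.\]
Given the supports, $J$ is a clique with probability $W_J$, and its subcubes then meet in a subcube of dimension $D_J$.

\begin{lemma}\label{lem:weight}
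Fix $S\subseteq[d]$, and reweight the law of a support $T$ by $2^{-|T\cap S|}$. Then every coordinate lies in $T$ with probability at least $\beta/2$, and every coordinate of $S$ lies in $T$ with probability at most $\beta$.
\end{lemma}
\begin{proof}
In the binomial model the probabilities are $\beta/(2-\beta)$ on $S$ and $\beta$ elsewhere. In the uniform model they sum to $K$. Exchanging two coordinates changes the weight of $T$ by a factor of at most $2$, so any two of the probabilities are within a factor $2$. Exchanging a member of $T\cap S$ for a coordinate outside $T$ never lowers the weight, so the probabilities are smallest on $S$.
\end{proof}

Conditioning a subcube to contain a given point is the case $S=[d]$. Write $\E_0$ for expectation when every subcube is so conditioned. Under this conditioning, $i$ given coordinates of a subcube are all free with probability
\[\rho_i=\binom ki\Big/\binom di\quad\text{(uniform)},\qquad\rho_i=\Big(\frac{2p}{1+p}\Big)^i\quad\text{(binomial)}.\]
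In both models $\rho_i\le\zeta^i\le e^{-\beta i/2}$. For $|A|=s$ we have $q_s=\E W_A=\pi^s\,\E_02^{|T_A|}$, and hence
\begin{equation}\label{eq:theta}
\theta_s=\E_02^{-D_A}=\sum_{i=0}^d\binom di\Big(-\frac12\Big)^i\rho_i^s.
\end{equation}
In the binomial model this equals $(1-\rho_1^s/2)^d$. Jensen's inequality, together with $\sum_v|T_v|-|T_A|\le\sum_{u<v}|T_u\cap T_v|$, gives
\begin{equation}\label{eq:jensen}
2^{-d\zeta^s}\le\theta_s\le1,\qquad q_s\ge2^{-\binom s2K^2/d}.
\end{equation}
Directly from the definition of $\Lambda$,
\begin{equation}\label{eq:mu}
(1-\pi)^n\binom nsq_s\le\Lambda(n,s)\le\binom nsq_s.
\end{equation}

The next lemma weights each point by the reciprocal size of its clump, in the spirit of~\cite{Ald}.
\begin{lemma}\label{lem:first}
For all $n$ and $s$ we have $\PP(\omega_n\ge s)\le\Lambda(n,s)$.
\end{lemma}
\begin{proof}
For each point $x$ lying in at least $s$ of the first $n$ subcubes, let $F_x$ be the intersection of the first $s$ subcubes containing $x$. By~\eqref{eq:theta}, $\E\sum_x1/|F_x|=\Lambda(n,s)$. Suppose $N_s\le n$, and let $F$ be the intersection of an $s$-clique present at time $N_s$. No point is covered $s+1$ times at that moment, so $F_x=F$ for all $x\in F$. The sum is therefore at least $1$, and Markov's inequality applies.
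\end{proof}

\subsection{Below the covering threshold}
Fix a set $A$ of $s\ge2$ vertices, and let $\PP^*$ and $\E^*$ refer to conditioning on $A$ being a clique. Let $g_t(D)$ be the probability that $t$ new subcubes and a given $D$-dimensional subcube have a common point. For $\emptyset\ne J\subsetneq A$ put
\[j=|J|,\qquad t=s-j,\qquad R_J=\frac{g_t(D_J)}{q_s^{t/s}},\qquad\Delta=\min\Big(\frac ds,\frac{sK^2}d\Big).\]

\begin{lemma}\label{lem:key}
There are absolute constants $\eta\in(0,1)$ and $c>0$ such that, for all values of the parameters,
\[\E^*R_J^\eta\le e^{-c\min(j,t)\Delta}\qquad\text{and}\qquad q_s^{1/s}\le e^{-c\Delta}.\]
\end{lemma}
\begin{proof}
Under $\PP^*$ the supports are exchangeable, with density $W_A/q_s$ with respect to their original law. Given the other supports, $T_v$ is reweighted as in Lemma~\ref{lem:weight} with $S=T_{A\setminus\{v\}}$. Set $\Gamma=\E^*\big(|T_J|-\frac js|T_A|\big)$.

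\smallskip\noindent\textbf{Step 1: the mean of $\log R_J$.}
The supports indexed by $J$ have density $W_Jg_t(D_J)/q_s$. Their relative entropy with respect to the original law is therefore
\[H_j=\E^*\log\big(W_Jg_t(D_J)/q_s\big),\qquad\text{and likewise}\qquad H_s=\E^*\log(W_A/q_s).\]
For an exchangeable sequence, the Shannon entropy of the first $j$ terms divided by $j$ is non-increasing in $j$ (Han's inequality~\cite{Han}). The original law is a product measure, so $H_j\le\frac jsH_s$. Rearranging,
\begin{equation}\label{eq:mean}
\E^*\log R_J\le\E^*\Big(\frac js\log W_A-\log W_J\Big)=-\Gamma\log2.
\end{equation}
When $j=1$ we have $W_J=1$, so $H_1\ge0$ says that $\frac1s\log q_s\le\E^*\log R_J$.

\smallskip\noindent\textbf{Step 2: a lower bound on $\Gamma$.}
Suppose a coordinate lies in exactly $m$ supports. These form a uniformly random $m$-subset of $A$, so the expected contribution of the coordinate to $\Gamma$ is
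\[\psi(m)=\PP(\text{a random $m$-subset of $A$ meets }J)-\tfrac js\mathbf 1_{m\ge1}.\]
Since $\psi(0)=\psi(1)=0$, the function $\psi$ is non-decreasing. By Lemma~\ref{lem:weight}, $m$ stochastically dominates $\Bin(s,\beta/2)$. Hence
\[\frac\Gamma d\ge(1-\zeta^j)-\frac js(1-\zeta^s)=\frac{1-\zeta}s\sum_{0\le i<j\le i'<s}(\zeta^i-\zeta^{i'}).\]
Keep only the terms with $i<\lceil j/2\rceil$ and $i'\ge j+\lfloor t/2\rfloor$, for which $i'-i\ge s/2$. This gives
\begin{equation}\label{eq:Gamma}
\Gamma\ge\frac{dt}{2s}(1-\zeta^{j/2})(1-\zeta^{s/2})\ge c\,\frac{dt}s\min(1,j\beta)\min(1,s\beta).
\end{equation}
As $\min(1,j\beta)\ge\frac js\min(1,s\beta)$ and $\Delta=\frac ds\min(1,s\beta)^2$, we obtain $\Gamma\ge c\min(j,t)\Delta$. With Step~1 for $j=1$, this proves the second claim.

\smallskip\noindent\textbf{Step 3: $\log g_t$ is Lipschitz.}
Let $B=A\setminus J$ and let $U$ be a fixed set of $D<d$ coordinates. Then
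\[g_t(D)=\E\,2^{|T_B\cap U|-\sum_{v\in B}|T_v|}.\]
Adding a coordinate $i$ to $U$ multiplies this by $1+\widehat\PP(i\in T_B)$, where $\widehat\PP$ is the law reweighted by the integrand. Under $\widehat\PP$ and given the other supports, $T_v$ is reweighted as in Lemma~\ref{lem:weight}, with a set $S$ that contains $i$. So $\widehat\PP(i\in T_B)\le t\beta$, and $\log g_t$ has Lipschitz constant at most $\ell=\min(1,t\beta)$.

\smallskip\noindent\textbf{Step 4: under $\PP^*$, $D_J$ is distributed as a sum of at most $d$ independent Bernoulli variables.}
In the binomial model the coordinates remain independent, so consider the uniform model. The sequence $(\rho_i)$ is real-rooted, because $\sum_i\binom di\rho_iw^i=(1+w)^k$. By composition, the polynomial
\[\Phi_j(w)=\E w^{D_J}=\sum_i\binom di\rho_i^j(w-1)^i\]
has only real zeros, a fact due to Vatutin and Mikhailov~\cite{VM}. In other words, the sequence $\PP(D_J=D)/\binom dD$ is real-rooted.

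Here $W_A$ is proportional to $2^{-D_A}$. So $\PP^*(D_J=D)$ is proportional to $\PP(D_J=D)h(D)$, where $h(D)=\E\,2^{-|U\setminus T_B|}$ for $|U|=D$. Summing over all sets $U$,
\[\sum_D\binom dDh(D)w^D=\E\big[(1+w/2)^{D_B}(1+w)^{d-D_B}\big]=(1+w)^d\,\Phi_t\Big(\frac{1+w/2}{1+w}\Big).\]
A real M\"obius map sends non-real numbers to non-real numbers, so $h$ is real-rooted. Composing once more, $\E^*w^{D_J}$ has only real zeros. It therefore factors into Bernoulli generating functions.

\smallskip\noindent\textbf{Step 5: the fluctuations of $\log R_J$.}
Let $\sigma^2$ be the variance of $D_J$ under $\PP^*$. By Step~4 it is at most $\E^*D_J$ and at most $d-\E^*D_J$. We have $\E^*D_J\le d\zeta^j$ by Lemma~\ref{lem:weight}, and $\E^*|T_v|\le K$ in both models. Thus $\sigma^2\le d\min(j\beta,e^{-j\beta/2})$.

If $t\ge s/2$, then $\ell^2\sigma^2\le d\min(1,s\beta)\min(1,j\beta)$. If $j\ge s/2$, then
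\[\ell^2\sigma^2\le\frac{dt}s\min(1,s\beta)\,s\beta e^{-s\beta/4}\le\frac{4dt}s\min(1,s\beta)\min(1,j\beta).\]
In either case $\ell^2\sigma^2\le C\Gamma$, by~\eqref{eq:Gamma}.

Let $D'$ be an independent copy of $D_J$, and let $\xi_i$ be the Bernoulli parameters from Step~4. For $0<\eta\le1$, Jensen's inequality, symmetry and Step~3 give
\begin{align*}
\E^*e^{\eta(\log R_J-\E^*\log R_J)}&\le\E^*\cosh\big(\eta\ell(D_J-D')\big)\\
&=\prod_i\big(1+2\xi_i(1-\xi_i)(\cosh(\eta\ell)-1)\big)\le e^{2\eta^2\ell^2\sigma^2}.
\end{align*}
By~\eqref{eq:mean}, $\E^*R_J^\eta\le\exp(-\eta\Gamma\log2+C\eta^2\Gamma)$. This is at most $e^{-\eta\Gamma/2}$ when $\eta$ is a small absolute constant, and Step~2 completes the proof.
\end{proof}

We use the lemma in a truncated second moment argument. Given $z>0$, call an $s$-clique $A$ \emph{good} if $Z_A\le z$, where
\[Z_A=\sum_{\emptyset\ne J\subsetneq A}\binom s{|J|}R_J.\]
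This depends only on the subcubes of $A$. Since $(x+y)^\eta\le x^\eta+y^\eta$, Lemma~\ref{lem:key} and Markov's inequality give
\begin{equation}\label{eq:bad}
\PP^*(A\text{ is not good})\le\frac{\varepsilon_s}{z^\eta},\qquad\text{where}\quad\varepsilon_s=2\sum_{m=1}^s\binom sm^2e^{-cm\Delta}.
\end{equation}
Let $n\ge s$ and $\mu=\binom nsq_s$. From $(n-s)^sq_s\le s!\,\mu$ and $j!\le(s!)^{j/s}$ we get
\[\binom{n-s}tq_s^{t/s}\le\mu^{t/s}\,\frac{(s!)^{t/s}}{t!}\le\max(1,\mu)\binom sj.\]
So, conditional on the subcubes of a good clique $A$, the expected number of other $s$-cliques in $[n]$ sharing a vertex with $A$ is
\begin{equation}\label{eq:overlap}
\sum_{\emptyset\ne J\subsetneq A}\binom{n-s}tg_t(D_J)\le\max(1,\mu)\,z.
\end{equation}

\begin{proposition}\label{prop:small}
Assume the hypotheses of Theorem~\ref{thm:law}, with $s\le d/(C_0\log d)$. Fix $a>0$ and let $n=\lceil(a\,s!/q_s)^{1/s}\rceil$. Then $q_sn^s/s!\to a$, $\Lambda(n,s)\to a$ and $\PP(\omega_n<s)\to e^{-a}$.
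\end{proposition}
\begin{proof}
Since $C_0$ is large, we have $s^2e^{-c\Delta}\to0$ for each of the constants $c$ used here. In particular $\varepsilon_s\to0$. Lemma~\ref{lem:key} gives $n=\Omega(se^{c\Delta})\gg s^2$, so both $q_sn^s/s!$ and $\mu$ tend to $a$. By~\eqref{eq:jensen},
\[n\pi=O\big(s(2^d\theta_s)^{-1/s}\big)=O\big(s\,2^{-d(1-\zeta^s)/s}\big)=O(se^{-c\Delta})=o(1).\]
Hence $\Lambda(n,s)\to a$ by~\eqref{eq:mu}.

Take $z=\varepsilon_s^{1/(2\eta)}$, and let $X$ count the good $s$-cliques. By~\eqref{eq:bad}, $\E X\to a$ and whp every $s$-clique is good. The first sum in~\eqref{eq:agg} is at most $\mu^2s^2/n$. The second is at most $\mu\max(1,\mu)z$, by~\eqref{eq:overlap}. Both tend to $0$, so $\PP(X=0)\to e^{-a}$.
\end{proof}

\subsection{Near and above the covering threshold}
In the \emph{Poissonised model} we take $\Po(\lambda/\pi)$ subcubes. The number $L_x$ of subcubes containing a point $x$ then has law $\Po(\lambda)$. For $0<\lambda<s$ put
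\[r=s/\lambda,\qquad I=I(\lambda,s)=s\log r-s+\lambda,\qquad P=P(\lambda)=\PP(\Po(\lambda)\ge s).\]
For $\rho\in[0,1]$ let $\Psi(\rho)=\PP(Y+Y_1\ge s,\ Y+Y_2\ge s)$, where $Y,Y_1,Y_2$ are independent Poisson variables with means $\lambda\rho$, $\lambda(1-\rho)$, $\lambda(1-\rho)$. If $x,x'$ are at Hamming distance $i$, then $\PP(L_x\ge s,L_{x'}\ge s)=\Psi(\rho_i)$. The following elementary estimates are proved in Appendix~A.

\begin{lemma}\label{lem:poisson}
The function $\Psi$ is non-decreasing, and:
\begin{enumerate}
\item[(a)] $ce^{-I}/(1+I)\le P\le e^{-I}$, and $P'(\lambda)\le re^{-I}/\sqrt s$;
\item[(b)] $\Psi(\rho)\le\exp(-2I+C\rho rI)$;
\item[(c)] $\Psi(\rho)-P^2\le C\rho r(1+I)e^{-2I}$ whenever $\rho r(1+I)\le1$;
\item[(d)] $\Psi(e^{-u})\le\exp\big(-I-c\min(us,uI,I)\big)$ for all $u\ge0$.
\end{enumerate}
\end{lemma}

To return to a fixed number of vertices we use a consequence of Chernoff's bound. If $h:\mathbb Z_{\ge0}\to[0,1]$ is non-decreasing and $n\ge4d^2$, then
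\begin{equation}\label{eq:depo}
\E h\big(\Po(n-d\sqrt n)\big)-e^{-cd^2}\le h(n)\le\E h\big(\Po(n+d\sqrt n)\big)+e^{-cd^2}.
\end{equation}

\begin{proposition}\label{prop:large}
Suppose $K\gg\log^2d$ and $s>d/(C_0\log d)$. For every fixed $a>0$ there is an $n=n(d)$ such that $\Lambda(n,s)\to a$ and $\PP(\omega_n<s)\to e^{-a}$.
\end{proposition}
\begin{proof}
Define $\lambda=\lambda_a$ by $2^dP(\lambda)=a$. Then $\lambda<s$, and Lemma~\ref{lem:poisson}(a) gives
\[I=d\log2+O(\log d),\qquad2^de^{-I}=O(d),\qquad r\le e^{1+I/s}\le d^{O(1)}.\]

\noindent\textbf{The Poissonised model.}
Let $\chi_1,\dots,\chi_{2^d}$ be the indicators of the events $L_x\ge s$. These are increasing functions of independent variables, namely the multiplicities of the subcubes. So are $\max_{l<m}\chi_l$ and $\sum_{l<m}\chi_l-\max_{l<m}\chi_l$. By Harris's inequality,
\[0\le\Cov\Big(\chi_m,\max_{l<m}\chi_l\Big)\le\sum_{l<m}\Cov(\chi_m,\chi_l).\]
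Telescoping over $m$ gives a standard bound for associated variables (compare~\cite{BK}):
\[0\le\PP(\text{all }\chi_m=0)-(1-P)^{2^d}\le2^d\sum_{i=1}^d\binom di\big(\Psi(\rho_i)-P^2\big).\]

Let $\delta>0$ be a small absolute constant. For $i\ge\delta d$ we have $\rho_i\le e^{-\delta K/2}$. By Lemma~\ref{lem:poisson}(c), these terms contribute at most $d^{O(1)}e^{-\delta K/2}=o(1)$. By Lemma~\ref{lem:poisson}(d) with $u=\beta i/2$, the other terms contribute at most
\[O(d)\sum_{i\ge1}d^ie^{-ci\beta\min(s,d)}+O(d)\,e^{-cd}\sum_{i<\delta d}\binom di.\]
The first part is $o(1)$ because $\beta\min(s,d)\ge K/(C_0\log d)\gg\log d$. The second is $o(1)$ by the choice of $\delta$. So the Poissonised graph has no $s$-clique with probability $e^{-a}+o(1)$.

\smallskip\noindent\textbf{A fixed number of vertices.}
Let $n=\lceil\lambda_a/\pi\rceil$ and fix $\varepsilon\in(0,a)$. Since $\pi$ is smaller than every power of $d$, we have $n\gg d^2$. On $[\lambda_{a-\varepsilon},\lambda_{a+\varepsilon}]$ the derivative of $2^dP$ is at most $d^{O(1)}/\sqrt s$, by Lemma~\ref{lem:poisson}(a). Thus $|\lambda_{a\pm\varepsilon}-\lambda_a|\ge\sqrt s\,d^{-O(1)}$. On the other hand,
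\[\pi(n\pm d\sqrt n)=\lambda_a+O(d\sqrt{s\pi}),\]
so both of these values lie in $[\lambda_{a-\varepsilon},\lambda_{a+\varepsilon}]$ for large $d$. Apply~\eqref{eq:depo} to $h(m)=\PP(\omega_m\ge s)$ and to $h(m)=\PP(\Bin(m,\pi)\ge s)$. As $\varepsilon$ is arbitrary, we get $\PP(\omega_n<s)\to e^{-a}$ and $2^d\,\PP(\Bin(n,\pi)\ge s)\to a$. Finally $\theta_s\to1$ by~\eqref{eq:jensen}, since $s\beta\gg\log d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
By Propositions~\ref{prop:small} and~\ref{prop:large}, for each fixed $a>0$ there is an $n_a$ with $\Lambda(n_a,s)\to a$ and $\PP(N_s>n_a)\to e^{-a}$. Both $\Lambda(n,s)$ and $\PP(N_s>n)=\PP(\omega_n<s)$ are monotone in $n$. Both claims follow by letting $a$ run through a fine finite grid.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $K\gg\sqrt d$, then every sequence $s(d)\ge2$ satisfies the hypotheses of Theorem~\ref{thm:law}. Otherwise $q_2$ is bounded away from $0$ along a subsequence, by~\eqref{eq:jensen}. For $n=s=2$ the error is $e^{-q_2}-(1-q_2)$, which then does not tend to $0$.
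\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Part (i) follows from Proposition~\ref{prop:small}. For (ii), let $s_0>\lambda$ solve $I(\lambda,s_0)=d\log2$. The three displayed expressions are the asymptotics of $s_0$, and $s_0-\lambda\to\infty$ in each case. Fix $\varepsilon\in(0,1)$, and let $s_\pm=\lambda+(1\pm\varepsilon)(s_0-\lambda)$, rounded away from $s_0$. By convexity,
\[I(\lambda,s_+)\ge(1+\varepsilon)d\log2,\qquad I(\lambda,s_-)\le(1-\varepsilon)d\log2.\]

\noindent\textbf{Upper bound:} Chernoff's bound gives $\Lambda(n,s_+)\le2^de^{-I(\lambda,s_+)}\to0$, so whp $\omega_n<s_+$.

\noindent\textbf{Lower bound:} both $n$ and $1/\pi$ grow at least exponentially in $d$, and $s_--\lambda=O(d+\sqrt{\lambda d})$. So replacing $\lambda$ by $\lambda(1-d/\sqrt n)$ changes $I(\lambda,s_-)$ by $o(1)$. Now~\eqref{eq:depo} and Lemma~\ref{lem:poisson}(a) give $\PP(\Bin(n,\pi)\ge s_-)\ge2^{-(1-\varepsilon)d-o(d)}$. Also $\theta_{s_-}=e^{-o(d)}$ by~\eqref{eq:jensen}. Thus $\Lambda(n,s_-)\to\infty$, and whp $\omega_n\ge s_-$ by Corollary~\ref{cor:iff}.
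\end{proof}

\section{Slowly growing codimension}\label{sec:all}
\subsection{Summary}
We now assume only that $K\to\infty$. Put
\[s^*=\max\{s:\Lambda(n,s)\ge1/2\},\]
which exists by Lemma~\ref{lem:first}. Bayati, Gamarnik and Tetali~\cite[Theorem 1]{BGT} proved that, for fixed $b>0$, the independence number of the random graph with $n$ vertices and $\lfloor bn\rfloor$ edges is whp $(\iota(b)+o(1))n$, for some constant $\iota(b)$. We set $\iota(0)=1$.

\begin{theorem}\label{thm:all}
In either model, suppose $K\to\infty$ and $n\to\infty$.
\begin{enumerate}
\item[(i)] If $nK^2/(4d)\to b\in[0,\infty)$, then whp $\omega_n=(\iota(b)+o(1))n$.
\item[(ii)] If $nK^2/d\to\infty$, then $s^*K^2/d\to\infty$. If also $s^*\to\infty$, then whp
\[\omega_n=s^*+o\Big(\sqrt{s^*\min(s^*,d)}\Big).\]
\end{enumerate}
\end{theorem}
Up to passing to subsequences, this leaves no case open: if $s^*$ stays bounded in (ii), then $K\gg\sqrt d$ and Corollary~\ref{cor:iff} applies. For $s^*\gg d$ the error term is $o(\sqrt{s^*d})$, so the theorem also determines the excess $\omega_n-n\pi$ asymptotically.

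\subsection{Sparse complements}
\begin{proof}[Proof of Theorem~\ref{thm:all}(i)]
Here $n\beta=O(1/K)=o(1)$. Start with the binomial model, and consider the complement of the intersection graph. A coordinate fixed by exactly two subcubes, to opposite values, contributes a uniformly random edge to the complement, independently of the other coordinates. The number of such coordinates is binomial, with mean
\[d\binom n2\frac{\beta^2}2(1-\beta)^{n-2}=(b+o(1))n.\]
Every other edge comes from a coordinate fixed by at least three subcubes. The expected number of these edges is $O(dn^3\beta^3)=o(n)$. Changing one edge changes the independence number by at most $1$, so the claim follows from~\cite{BGT}.

For the uniform model, give each vertex $v$ a random ordering of the coordinates and a random value for each coordinate. Fixing the first $K$ coordinates gives the uniform model. Fixing the first $K_v\sim\Bin(d,\beta)$ gives the binomial model. The two graphs differ on a given pair $uv$ with probability at most
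\[2\,\E|K_u-K|\cdot\E\max(K_v,K)/d=O(K^{3/2}/d).\]
They therefore differ whp on $o(n)$ pairs.
\end{proof}

\subsection{Dense complements}
We combine a weak second moment bound with concentration, an idea due to Frieze~\cite{Fr}.

\begin{proof}[Proof of Theorem~\ref{thm:all}(ii)]
Suppose that $s^*K^2/d\le B$ along a subsequence, for a constant $B$. Let $s=s^*+1$ and $m=\lceil2^{B+1}\rceil s$, so that $m\le n$ for large $d$. By~\eqref{eq:jensen} and~\eqref{eq:mu}, and since $\pi\to0$,
\[\Lambda(n,s)\ge\Lambda(m,s)\ge(m/s)^s\,2^{-Bs}(1-\pi)^m\ge1.\]
This contradicts the definition of $s^*$, and proves the first claim. From now on write $s=s^*$, and assume $s\to\infty$.

\smallskip\noindent\textbf{Upper bound:} Lemma~\ref{lem:first} gives $\PP(\omega_n\le s)\ge1/2$. By~\eqref{eq:tal}, whp $\omega_n\le s+o(\sqrt{s\min(s,d)})$.

\smallskip For the lower bound, we may pass to a subsequence along which either $s=o(d)$ or $s=\Omega(d)$.

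\smallskip\noindent\textbf{Lower bound when $s=o(d)$:} here $\Delta\to\infty$, so
\[\varepsilon_s\le2(1+e^{-c\Delta/2})^{2s}=e^{o(s)}.\]
Take $z=(2\varepsilon_s)^{1/\eta}$, and let $X$ count the good $s$-cliques. We have $\mu\ge1/2$ by~\eqref{eq:mu}, and $\E X\ge\mu/2$ by~\eqref{eq:bad}. By~\eqref{eq:overlap},
\[\E X^2\le\E X\,\big(1+\E X+\max(1,\mu)z\big)\le(5+4z)(\E X)^2.\]
Hence $\PP(\omega_n\ge s)\ge e^{-o(s)}$, and~\eqref{eq:tal} shows that whp $\omega_n\ge s-o(s)$.

\smallskip\noindent\textbf{Lower bound when $s=\Omega(d)$:} we have
\[(en\pi/s)^s\ge\PP(\Bin(n,\pi)\ge s)\ge2^{-d-1}.\]
So $s=O(n\pi)=o(n)$, and in particular $n\gg d$. Since $\PP(\Po(n)\ge n)\ge1/2$, we also have $P(n\pi)\ge2^{-d-2}$. Choose $\lambda\le n\pi$ with $P(\lambda)=2^{-d-2}$. Then $I=d\log2+O(\log d)$ and $r=O(1)$.

Let $M$ count the points with $L_x\ge s$ in the Poissonised model, so that $\E M=1/4$. For every fixed $\delta>0$, Lemma~\ref{lem:poisson}(b) gives
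\[\E M^2\le\sum_{i<\delta d}\binom di+4^d\,\Psi(e^{-\delta K/2})\le\sum_{i<\delta d}\binom di+e^{o(d)}.\]
Thus $\E M^2=e^{o(d)}$, and $\PP(M>0)\ge e^{-o(d)}$.

Let $m=n+\lceil\sqrt{nd}\rceil$. As $\PP(\Po(\lambda/\pi)>m)\le e^{-cd}$, we get $\PP(\omega_m\ge s)\ge e^{-o(d)}$. By~\eqref{eq:tal}, whp the first $m$ vertices contain a clique of size $s'\le s$ with $s'=s-o(\sqrt{sd})$. Delete $m-n$ of these $m$ vertices at random. What remains is a copy of the model on $n$ vertices, and the clique loses on average $O(s\sqrt{d/n})=o(\sqrt{sd})$ vertices. Markov's inequality finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:end}
\subsection{Bounded codimension}
Theorem~\ref{thm:all}(ii) fails for every fixed $K$. This is to be expected from the spin glass formulae of~\cite{Sen,JMSS}, and there is a short direct proof.

\begin{proposition}\label{prop:bounded}
In the uniform model with $K\ge1$ fixed and $n\gg d$, whp $\omega_n\le s^*-\Omega(\sqrt{nd})$.
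\end{proposition}
\begin{proof}
Let $u=\sqrt{2n\pi(1-\pi)d\log2}$, and let $L_x$ count the subcubes containing $x$ among the first $n$. By the moderate deviation estimate for the binomial distribution, $\PP(\pm(L_x-n\pi)\ge\xi u)=2^{-\xi^2d+o(d)}$ for fixed $\xi>0$. Together with~\eqref{eq:jensen}, this gives $s^*=n\pi+(1+o(1))u$. It also shows that whp $|L_x-n\pi|\le2u$ for all $x$.

Fix subcubes with this property, and a point $x$ with $L_x=\omega_n$. Obtain $x'$ by flipping each coordinate of $x$ independently with probability $\delta$. Then $\E L_{x'}$ is a polynomial in $\delta$ of degree at most $K$, which stays within $2u$ of $n\pi$ on $[0,1]$. By A.~A.~Markov's inequality for polynomials, its derivative is at most $4K^2u$ in absolute value. Since $L_{x'}\le\omega_n$, it follows that $L_{x'}\ge\omega_n-8K^2\delta u$ with probability at least $1/2$. For fixed $\delta\in(0,1/2)$ and large $d$, at least $\delta^{-\delta d}$ points therefore satisfy this inequality.

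If $\omega_n\ge n\pi+(1-\delta)u$, then all these points are covered at least $n\pi+(1-9K^2\delta)u$ times. The expected number of points covered this often is at most $2^{18K^2\delta d+o(d)}$, which is $o(\delta^{-\delta d})$ when $\delta$ is small. So whp $\omega_n<n\pi+(1-\delta)u$.
\end{proof}

\subsection{Further questions}
Two natural problems are not settled here. The first concerns fixed $K\ge2$ with $n/d$ tending to a positive constant: does $\omega_n/d$ converge? This is the MIN-SAT counterpart of the scaling limit for MAX-SAT established in~\cite{BGT}.

The second is to find the fluctuations of $N_s$ when $K=O(\log^2d)$ or $sK^2/d=O(\log s)$. In these ranges Theorem~\ref{thm:all} locates the clique number as long as $K\to\infty$, but we have no limit law. We expect large cliques to form clusters there which the factor $\theta_s$ does not account for.

\section*{Appendix A: proof of Lemma~\ref{lem:poisson}}
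Throughout we use that $I=s(\log r-1+1/r)$ has order $s(r-1)^2$ for $r\le2$, and order $s\log r$ for $r\ge2$.

Let $L=Y+Y_1$ and $L'=Y+Y_2$. Let $\varphi$ be the indicator function of $[s,\infty)$, and let $\nabla$ be the forward difference operator. Differentiating with respect to the three Poisson means gives
\[\Psi'(\rho)=\lambda\,\E[\nabla\varphi(L)\nabla\varphi(L')],\qquad\Psi''(\rho)=\lambda^2\,\E[\nabla^2\varphi(L)\nabla^2\varphi(L')].\]
Conditional on $Y$, each expectation is a square. So $\Psi$ is non-decreasing and convex, with $\Psi(0)=P^2$. For $w\ge1$, Markov's inequality applied to $w^{L+L'}$ gives
\begin{equation}\label{eq:tilt}
\log\Psi(\rho)\le2\lambda(w-1)+\lambda\rho(w-1)^2-2s\log w.
\end{equation}

\smallskip\noindent\textbf{Part (a).} For every $m$,
\[\PP(\Po(\lambda)=m)=e^{-I}r^{-(m-s)}\,\PP(\Po(s)=m).\]
This gives $P\le e^{-I}$, and $P'(\lambda)=\PP(\Po(\lambda)=s-1)\le re^{-I}/\sqrt s$. For the lower bound, sum over $0\le m-s\le\min(\sqrt s,1/\log r)$. In this range $\PP(\Po(s)=m)\ge c/\sqrt s$, so
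\[P\ge ce^{-I}\min\Big(1,\frac1{\sqrt s\log r}\Big).\]
It remains to note that $\sqrt s\log r\le C(1+I)$.

\smallskip\noindent\textbf{Part (b).} Take $w=r$ in~\eqref{eq:tilt}, and use $\lambda(r-1)^2\le CrI$.

\smallskip\noindent\textbf{Part (c).} Let $\bar\rho=1/(r(1+I))$. By convexity, $\Psi(\rho)-P^2\le(\rho/\bar\rho)\Psi(\bar\rho)$ for $\rho\le\bar\rho$. By part~(b), $\Psi(\bar\rho)\le Ce^{-2I}$.

\smallskip\noindent\textbf{Part (d).} Taking $w=\sqrt r$ in~\eqref{eq:tilt} gives
\[\log\Psi(e^{-u})\le-I-(1-e^{-u})(\sqrt s-\sqrt\lambda)^2\le-I-c\min(1,u)\min(s,I).\]
This suffices if $u\le4$. It also suffices if $r\le e^4$, since then $I\le4s$.

Otherwise let $v=\min(u,\log r)>4$, and take $\rho=e^{-v}$ and $w=\sqrt{r/\rho}\le r$ in~\eqref{eq:tilt}. Since $\lambda(w-1)\le s-\lambda$ and $\lambda\rho w^2=s$,
\[\log\Psi(e^{-u})\le\log\Psi(\rho)\le2(s-\lambda)+s-s\log r-sv\le-I-sv/2.\]
Finally, $sv\ge\min(us,I)$. \qed

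\end{document}
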